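\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\CN{\mathcal N}
\def\CO{\mathcal O}
\def\CS{\mathcal S}
\def\eps{\varepsilon}
\def\too{\longrightarrow}

\begin{document}

\title{Moving singularities of separately harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hartogs--Oka--Nishino theorem for functions $u(x,y)$ that are harmonic in
$y\in\RR^n$, $n\geq3$, and solve an analytic elliptic equation in $x\in\RR^m$.
If the slices $u(a,\cdot)$ have finitely many singularities for all $a$ in a
non-pluripolar set, then so do all slices, and the singular set is real analytic.
No growth condition is imposed. For separately harmonic functions the singularities
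move by semiconformal maps and, in contrast to the planar case, do not branch.
They cannot move at all if $m<n$, and for $m=n$ the possible motions are exactly the
M\"obius transformations.
\end{abstract}

\maketitle

\section{Introduction -- separately harmonic functions}

Fix a domain $D\subset\RR^m$ and an integer $n\geq3$. Let $P$ be an elliptic linear
differential operator of positive order on $D$, with real analytic coefficients and
principal symbol $\sigma(x,\xi)$. For an open set $W\subset D\times\RR^n$ we write
$\CS(W)$ for the space of real analytic functions $u:W\too\CC$ with
$$
P_xu=0,\qquad \Delta_yu=0.
$$
The main case is $P=\Delta$. Then, by Lelong's theorem \cite{Lel1961}, $\CS(W)$
consists of all {\it separately harmonic} functions on $W$.

For $\eta,\zeta\in\CC^n$ put $\eta\cdot\zeta:=\sum\eta_j\zeta_j$. The {\it null cone}
$$
\CN:=\{\eta\in\CC^n\setminus\{0\}:\eta\cdot\eta=0\}
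$$
is a complex manifold, and it is connected because $n\geq3$. Each of its non-empty open
subsets spans $\CC^n$. For $\eta\in\CN$, any holomorphic function of $\eta\cdot y$ is
harmonic in $y$.

A real analytic map $b$ from an open subset of $D$ to $\RR^n$ will be called
{\it $P$--conformal} if
\begin{equation}\label{conf}
\sigma\big(x,\nabla(\eta\cdot b)(x)\big)=0,\quad \eta\in\CN.
\end{equation}
For $P=\Delta$ this says that the gradients of the components of $b$ are mutually
orthogonal and of equal length. Such maps are called {\it semiconformal}, or
horizontally weakly conformal (cf.~\cite{Fug1978}, \cite{Ish1979}).

A set $A\subset\RR^m$ is called {\it pluripolar}, or {\it locally pluriregular} at a point,
if it is so as a subset of $\CC^m$. We use the following standard facts
(cf.~\cite{Kli1991}). Sets of positive Lebesgue measure in $\RR^m$ are not pluripolar,
and open subsets of $\RR^m$ are locally pluriregular at all their points. Deleting a
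pluripolar set does not affect local pluriregularity. Any set is locally pluriregular
at all its points outside a pluripolar subset.

The motion of the singularities of a {\it holomorphic} function $f(z,\cdot)$ is well
understood. The case of one point goes back to Hartogs \cite{Har1909}, that of finite sets
to Oka \cite{Oka1934} and Nishino \cite{Nis1962}, and that of polar sets to Sadullaev
\cite{Sad1982} and Chirka--Sadullaev \cite{ChiSad1988}. These results led to the cross
theorem with singularities of Jarnicki and Pflug \cite{JarPfl2003}, \cite{JarPfl2006}.
For pluriharmonic functions see the survey \cite{SadImo2006}; for harmonic slices without
singularities see \cite{ImoSai2009}. We know of no earlier result of this kind for
harmonic slices with singularities in $\RR^n$, $n\geq3$. Complexification alone does not
give one: in an analytic family of harmonic functions two singular points may collide and
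turn into a singular sphere (Remark \ref{RemEx}(a)). We shall see that an elliptic
equation in $x$ rules this out.

\begin{remark}[Holomorphic continuation]\label{RemHol}
(a) Let $Y$ be a connected complex manifold and let $f$ be holomorphic near
$Y\times\{\infty\}$ in $Y\times\widehat\CC$. Assume that for all $z$ in a non-pluripolar
set, $f(z,\cdot)$ extends holomorphically to $\widehat\CC\setminus K_z$, where
$\#K_z\leq d$. Then $f$ extends holomorphically to $\{Q\neq0\}$ for some monic polynomial
$Q\in\CO(Y)[\lambda]$ of degree at most $d$.

To see this, work over a small polydisc $U\subset Y$ in which the given set is not
pluripolar. By \cite{ChiSad1988}, Theorem 1, a holomorphic function on a polydisc whose
slices over a non-pluripolar set extend to $\CC$ outside closed polar sets extends
outside a closed pluripolar set. Applied in the variable $1/\lambda$, this extends $f$ to
$(U\times\CC)\setminus E$ with $E$ closed and pluripolar. Take $E$ minimal. Then
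$(U\times\CC)\setminus E$ is a domain of holomorphy for $\{f\}\cup\CO(U\times\CC)$
(\cite{JarPfl2000}, \S\,3.4). By the slice theorem of Jarnicki and Pflug
(\cite{JarPfl2006}, Theorem 2.2(a)), for $z$ outside a pluripolar set the slice
$\CC\setminus E_z$ is a domain of holomorphy for the restricted family. Hence
$E_z\subset K_z$ on a non-pluripolar set. The Oka--Nishino theorem (cf.~\cite{Nis1962},
\cite{Sad1982}) says that a closed set in $U\times\CC$ with pseudoconvex complement,
uniformly bounded fibers, and at most $d$ points in the fibers over a non-pluripolar set,
is the zero set of a reduced monic polynomial of degree at most $d$. Since open sets
are not pluripolar, this conclusion spreads over $Y$, and the local polynomials agree.

(b) (cf.~Zerner \cite{Zer1971}) Let $H$ be a smooth complex hypersurface that is
non-characteristic at $z_0$ for a holomorphic linear differential operator. If a
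holomorphic solution continues along all paths in $U\setminus H$, where $U$ is a small
neighborhood of $z_0$, then it is single-valued and extends holomorphically across $H$
near $z_0$.

Indeed, choose coordinates with $H=\{t=0\}$. The Cauchy data on $\{t=\eps\}$ are holomorphic
in a fixed polydisc. So the Cauchy--Kovalevskaya theorem provides the solution for
$|t-\eps|<r$, with $r$ independent of $\eps$ and of the data.

(c) (The ramified Cauchy problem; \cite{Wag1974}, \cite{HamLerWag1976}) Let $H$ be a
smooth non-characteristic hypersurface for a holomorphic operator of order two, let
$Y\subset H$ be a smooth hypersurface of $H$, and let $z_0\in Y$. Assume that the two
characteristic conormal directions to $Y$ at $z_0$ are distinct, and let $C_1$, $C_2$ be
the corresponding characteristic hypersurfaces through $Y$. If the Cauchy data of a
solution continue along all paths in $H\setminus Y$ near $z_0$, then the solution equals
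$g_1+g_2$, where $g_i$ continues along all paths in $U\setminus C_i$, for some
neighborhood $U$ of $z_0$. We need this only in the proof of Theorem \ref{Thm1}(b).
\end{remark}

\begin{remark}[Properties of solutions]\label{RemHar}
(a) There is a connected neighborhood $\Omega\subset\CC^m$ of $D$ to which the coefficients
of $P$ and all solutions of $Pw=0$ on $D$ extend holomorphically, and the extension
operator is continuous.

Indeed, all solutions are real analytic. Fix $x\in D$. The solutions that extend, with
bound $k$, to the complex ball with center $x$ and radius $1/k$ form a closed absolutely
convex set. By Baire's theorem, for some $k$ it is a neighborhood of zero. We take for
$\Omega$ a union of sufficiently small balls of this kind.

(b) Call a polynomial in $\eta$ {\it reduced} if it has degree at most one in $\eta_n$.
Every homogeneous polynomial agrees on $\CN$ with exactly one reduced one. Let $\|q\|$ be the
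sum of the moduli of the coefficients of $q$. For every non-empty open set
$O\subset\subset\CN$ there is a constant $C$ such that
$$
\|q\|\leq C^{k+1}\sup\nolimits_O|q|
$$
for all reduced homogeneous polynomials $q$ of degree $k$.

Indeed, let $\mu:=\max\{|q(\eta)|:\eta\in\CN,\ |\eta|=1\}$ and let $O\subset\{|\eta|<\rho\}$,
$\rho>1$. The two constants theorem on the connected manifold $\CN\cap\{|\eta|<\rho\}$ gives
$\mu\leq(\sup_O|q|)^\theta(\rho^k\mu)^{1-\theta}$ with a fixed $\theta>0$. Thus
$\mu\leq\rho^{k/\theta}\sup_O|q|$. Write $q=q_0(\eta')+\eta_nq_1(\eta')$ and evaluate at
$(\eta',\pm i)$. We find that $|q_0|,|q_1|\leq2^{k/2}\mu$ on the unit ball of $\RR^{n-1}$.
The Bernstein--Walsh and Cauchy inequalities now bound the coefficients.

(c) Let $N(y)=c_n|y|^{2-n}$ be the Newton kernel, $\Delta N=\delta_0$. If $w$ is harmonic
in $\{r<|y-c|<R\}$, $r\geq0$, its {\it flux functional} is
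$$
T(h):=\int_{|y-c|=\rho}(h\,\partial_\nu w-w\,\partial_\nu h),\quad r<\rho<R.
$$
Here $h$ is harmonic, and the sphere may be deformed within the set where both functions are
harmonic. By Green's formula, $w(y)=w_0(y)+T(N(y-\cdot))$ for $\rho<|y-c|<R$, where $w_0$
is harmonic in $\{|y-c|<R\}$ and is given by an integral over a larger sphere.

It is classical that the powers $(\eta\cdot(y-c))^k$, with $\eta$ in a non-empty open subset
of $\CN$, span the harmonic polynomials that are homogeneous of degree $k$ in $y-c$. So for
$r=0$ the singularity at $c$ is removable iff $T$ annihilates all these powers.

(d) Let $A\subset\RR^m$ be locally pluriregular at $x_0$, let $G\subset\RR^n$ be a domain, and
let $f:A\times G\too\CC$ be harmonic in the second variable. Call $y\in G$ {\it good} if
near $(x_0,y)$ the function $f$ is the restriction of a real analytic function. If one point
of $G$ is good, then all are.

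The argument follows the proof of the slice theorem in \cite{JarPfl2006}. Let $y$ be good and
let the ball with center $y$ and radius $r$ lie in $G$. The Taylor coefficients $c_\alpha(x)$
at $y$ are holomorphic in a fixed complex neighborhood of $x_0$, where the plurisubharmonic
functions $|\alpha|^{-1}\log|c_\alpha|$ are uniformly bounded from above. Their upper limit is
at most $-\log(\kappa r)$ on $A$, with $\kappa=\kappa(n)>0$. Negligible sets are pluripolar,
so the regularized upper limit obeys the same bound at $x_0$. By the Hartogs lemma, all points
within distance $\kappa r/2$ of $y$ are good. Thus the set of good points is open and closed
in $G$.
\end{remark}

\section{Main results -- finite singular fibers}

Put $B:=\{y\in\RR^n:|y|<2\}$ and $S:=\{y\in\RR^n:1<|y|<2\}$.

\begin{theorem}\label{Thm1}
Let $u\in\CS(D\times S)$ and let $A\subset D$ be non-pluripolar. Assume that for every
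$a\in A$ the function $u(a,\cdot)$ extends harmonically to $B\setminus K_a$, where $K_a$ is a
finite set of non-removable singularities. Choose $d$ such that $\{a\in A:\#K_a=d\}$ is not
pluripolar.

{\rm(a)} There is a closed real analytic set $M\subset D\times B$, contained in
$D\times\{|y|\leq1\}$, such that:
\begin{itemize}
\item $u$ extends to a function in $\CS((D\times B)\setminus M)$, and it extends across no
point of $M$,
\item every fiber $M_x$, $x\in D$, has at most $d$ points,
\item locally outside a nowhere dense real analytic subset of $D$, the set $M$ is the disjoint
union of the graphs of $d$ $P$--conformal maps.
\end{itemize}
If $d=1$, then $M$ is the graph of a $P$--conformal map defined on all of $D$.

{\rm(b)} If $P=\Delta$ and $D$ is simply connected, then $M$ is the union of the graphs of $d$
continuous maps $D\too\RR^n$. They are real analytic and semiconformal outside a closed set
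that is covered by countably many manifolds of dimension at most $m-3$.
\end{theorem}

\begin{proof}
(a) We may assume that $\#K_a=d$ for all $a\in A$. Let $T_x$ be the flux functional of
$u(x,\cdot)$ on the sphere $|y|=3/2$. By Remark \ref{RemHar}(a), it is defined and holomorphic
for $x\in\Omega$. In the spirit of the Whittaker and Fantappi\`e transforms, we put
$$
F(x,\eta,\lambda):=T_x\Big(\frac1{\lambda-\eta\cdot y}\Big)
=\sum_{k=0}^\infty\frac{T_x((\eta\cdot y)^k)}{\lambda^{k+1}},\qquad
x\in\Omega,\ \eta\in\CN,\ |\lambda|>2|\eta|.
$$
This function is holomorphic, vanishes at $\lambda=\infty$, and satisfies $P_xF=0$.

\medskip

Step 1. {\sl $F$ extends holomorphically to $\{Q\neq0\}\subset\Omega\times\CN\times\CC$, where
$Q$ is holomorphic and
\begin{equation}\label{split}
Q(x,\eta,\lambda)=\prod_{j=1}^d\big(\lambda-\eta\cdot b_j(x)\big),\qquad b_j(x)\in\CC^n.
\end{equation}
The unordered tuple $(b_j(x))$ is continuous in $x$ and equals $K_a$ for $x=a\in A$. The set
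$\Sigma$ where two of its points coincide is a proper analytic subset of $\Omega$. Locally in
$\Omega\setminus\Sigma$ the $b_j$ are holomorphic.}

Let $a\in A$ and $K_a=\{c_1,\dots,c_d\}$. Then $T_a=\sum_jT_a^j$, where $T_a^j$ is the flux
functional on an arbitrarily small sphere about $c_j$. Hence
\begin{equation}\label{onA}
F(a,\eta,\lambda)=\sum_{j=1}^d\sum_{k=0}^\infty
\frac{T_a^j\big((\eta\cdot(y-c_j))^k\big)}{(\lambda-\eta\cdot c_j)^{k+1}},
\end{equation}
and the series converge for $\lambda\notin\eta\cdot K_a$. Remark \ref{RemHol}(a), with
$Y=\Omega\times\CN$ and the test set $A\times\CN$, gives a monic polynomial $Q$ of degree at
most $d$ such that $F$ extends to $\{Q\neq0\}$. For generic $\eta$ the points $\eta\cdot c_j$
are distinct, and by Remark \ref{RemHar}(c) all of them are singular for $F(a,\eta,\cdot)$.
So $Q$ has degree $d$ and \eqref{split} holds for $x=a$, with $b_j(a)=c_j$.

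Let $L\subset\CO(\CN\times\CC)$ be the finite dimensional space of restrictions of homogeneous
polynomials of degree $d$. The map
$$
(\CC^n)^d\ni(b_1,\dots,b_d)\longmapsto\prod_j(\lambda-\eta\cdot b_j)\in L
$$
is proper, since $\CN$ spans $\CC^n$. Its image $L_0$ is therefore analytic. The holomorphic map
$x\mapsto Q(x,\cdot,\cdot)$ sends the non-pluripolar set $A$ into $L_0$. Hence it sends $\Omega$
into $L$, and then into $L_0$. This is \eqref{split}.

As $\CN$ is connected, a product of linear forms vanishes on $\CN$ only if one of them is zero.
So the unordered tuple is unique, and by properness it is continuous. For the same reason,
$\Sigma$ is the set of those $x$ for which the discriminant of $Q(x,\eta,\cdot)$ vanishes for all
$\eta$. It is analytic and disjoint from $A$. Near a point outside $\Sigma$, the numbers
$\eta\cdot b_j(x)$ are simple roots of $Q$ for all $\eta$ in some open subset of $\CN$. Thus the
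$b_j$ are holomorphic there.

\medskip

Step 2. {\sl Locally in $\Omega\setminus\Sigma$ there are reduced homogeneous polynomials
$r^j_k(x,\cdot)$ of degree $k$, holomorphic in $x$, with $\|r^j_k(x,\cdot)\|^{1/k}\to0$ locally
uniformly as $k\to\infty$, such that the functionals
\begin{equation}\label{Tj}
T^j_x(h):=\sum_{k=0}^\infty\frac1{k!}\big(r^j_k(x,\partial)h\big)(b_j(x))
\end{equation}
satisfy $T_x(h)=\sum_jT^j_x(h)$ and $P_xT^j_x(h)=0$ for all harmonic polynomials $h$. For each
$j$, the $r^j_k$ do not all vanish identically.}

Given a point of $\Omega\setminus\Sigma$, choose a small ball $\omega$ about it and an open set
$O\subset\subset\CN$ such that the $\eta\cdot b_j(x)$ are distinct on
$\overline\omega\times\overline O$. Wherever they are distinct, put
$$
r^j_k(x,\eta):=\frac1{2\pi i}\int_{|\lambda-\eta\cdot b_j(x)|=\eps}
(\lambda-\eta\cdot b_j(x))^kF(x,\eta,\lambda)\,d\lambda
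$$
with $\eps$ small. These functions are holomorphic, and for fixed $x$ they are defined on a
connected dense open subset of $\CN$.

By \eqref{onA}, for $x\in A$ the function $r^j_k(x,\cdot)$ is the restriction of a homogeneous
polynomial of degree $k$. This property can be tested on $O$, where it means membership in a
fixed finite dimensional subspace of $\CO(O)$. So if it holds on a non-pluripolar subset of
$\omega$, it holds on $\omega$. Since $\Omega\setminus\Sigma$ is connected, it holds everywhere.
We identify $r^j_k(x,\cdot)$ with its reduced representative.

For each small $\eps$ we have $|r^j_k|\leq C_\eps\eps^k$ on $\omega\times O$, and Remark
\ref{RemHar}(b) gives the required decay. By the Cauchy inequalities, \eqref{Tj} converges for
every $h$ holomorphic near $b_j(x)$. For $\eta\in O$,
$$
T^j_x\Big(\frac1{\lambda-\eta\cdot y}\Big)
=\sum_{k=0}^\infty\frac{r^j_k(x,\eta)}{(\lambda-\eta\cdot b_j(x))^{k+1}}
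$$
is the principal part of $F$ at $\eta\cdot b_j(x)$. The function $F$ is the sum of its principal
parts, so $T_x=\sum_jT^j_x$ on the powers $(\eta\cdot y)^k$. Moreover,
$2\pi i\,T^j_x((\eta\cdot y)^k)$ is the integral of $\lambda^kF$ over a circle that is locally
independent of $x$, so it is annihilated by $P$. By Remark \ref{RemHar}(c), both statements pass
to all harmonic polynomials.

Finally, consider the points near which, for some $j$, all the $r^j_k$ vanish identically. They
form an open and closed subset of $\Omega\setminus\Sigma$. It misses $A$, so it is empty.

\smallskip

We record two consequences. For generic $(x,\eta)$ the $d$ principal parts are non-zero and have
distinct singular points. Hence, for generic $x$, {\it the functionals $T^1_x,\dots,T^d_x$ are
linearly independent on harmonic polynomials}. Also, {\it continuation along a loop in
$\Omega\setminus\Sigma$ permutes the $T^j$ in the same way as the $b_j$}.

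\medskip

Step 3. {\sl Each $b_j$ satisfies \eqref{conf}.}

Fix a generic pair $(x_0,\eta)$. Near $(x_0,\eta\cdot b_j(x_0))$, the function
$(x,\lambda)\mapsto F(x,\eta,\lambda)$ solves $P_xF=0$ outside the smooth hypersurface
$\lambda=\eta\cdot b_j(x)$, and it does not extend across it. By Remark \ref{RemHol}(b), the
hypersurface is characteristic at this point. This is \eqref{conf} at $(x_0,\eta)$, and the
general case follows by continuity.

\medskip

Step 4. {\sl For every $x\in D$ the points $b_j(x)$ are real.}

Let $\Sigma_0$ be the analytic set of those points of $\Sigma$ at which $\Sigma$ fails to be a
smooth non-characteristic hypersurface. We claim that
\begin{equation}\label{dim}
\dim_\RR(D\cap\Sigma_0)\leq m-2.
\end{equation}
Otherwise $D\cap\Sigma_0$ contains a real analytic hypersurface $H$. Then $\Sigma$ contains the
local complexification $H^\CC$, and it coincides with $H^\CC$ near a generic point of $H$. But
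$H^\CC$ is non-characteristic at real points, because $P$ is elliptic. This contradicts
$H\subset\Sigma_0$. By \eqref{dim}, the set $D\setminus\Sigma_0$ is connected.

Let $x_0\in\Sigma\setminus\Sigma_0$. For every harmonic polynomial $h$, the function $T^j_x(h)$
is a solution of $P$ that continues along all paths in $\Omega\setminus\Sigma$. By Remark
\ref{RemHol}(b), it is single-valued near $x_0$. The $T^j$ are pairwise distinct, so a small loop
around $\Sigma$ induces the identity permutation. Therefore the $b_j$ are single-valued near
$x_0$. They are bounded, so they extend holomorphically across $\Sigma$.

Thus near every point of $D\setminus\Sigma_0$ the tuple is given by $d$ holomorphic maps. If
these take real values on a non-pluripolar subset of a small real ball, then they do so on the
whole ball, since $b_j(x)-\overline{b_j(\overline x)}$ is holomorphic. They are real on $A$. By
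connectedness they are real on $D\setminus\Sigma_0$, and by continuity on $D$.

\medskip

Step 5. {\sl The set
$$
M:=\{(x,y)\in D\times\RR^n:Q(x,\eta,\eta\cdot y)=0\ \text{for all }\eta\in\CN\}
$$
has the required properties.}

It is closed and real analytic, and $M_x=\{b_1(x),\dots,b_d(x)\}$. By Remark \ref{RemHar}(c),
$u=u_0+v$ on $D\times S$, where $u_0\in\CS(D\times B)$ and $v(x,y)=T_x(N(y-\cdot))$ is harmonic
for $|y|>1$. Locally for $x\in D\setminus\Sigma$ put
$$
v_j(x,y):=T^j_x(N(y-\cdot)),\qquad y\neq b_j(x).
$$
By Step 2, $v_j$ is real analytic, and it is harmonic in $y$. For large $|y|$ the Taylor series
of $N(y-\cdot)$ at the origin consists of harmonic polynomials and converges on a large complex
ball. Hence $v=\sum_jv_j$ for large $|y|$, and so for all $y\notin M_x$ with $|y|>1$.

The flux functional of $v_j(x,\cdot)$ at $b_j(x)$ is $T^j_x$. So for a dense set of $x\in D$ all
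points of $M_x$ are non-removable singularities of $\sum_jv_j(x,\cdot)$. It follows that
$M\subset D\times\{|y|\leq1\}$. The function $\widetilde u:=u_0+\sum_jv_j$ extends $u$ over
$D\setminus\Sigma$, and it extends across no point of $M$.

Now let $x_0\in D\cap\Sigma$. Let $G$ be $B$ with small disjoint closed balls about the points of
$M_{x_0}$ deleted. If $\omega\subset D$ is a small ball about $x_0$, then $\omega\times G$ misses
$M$. The set $\omega\setminus\Sigma$ is locally pluriregular at $x_0$. We apply Remark
\ref{RemHar}(d) to $\widetilde u$ on $(\omega\setminus\Sigma)\times G$. The points of $G\cap S$
are good, so $\widetilde u$ extends analytically to a neighborhood of $\{x_0\}\times G$. The
deleted balls were arbitrarily small, so we obtain a real analytic function on the connected set
$(D\times B)\setminus M$. It satisfies both equations by the identity principle.

If $d=1$, then $\Sigma=\varnothing$. This completes the proof of (a).

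\medskip

(b) Let $Z\subset D$ be the closed set of those points near which the tuple $(b_j)$ is not given
by $d$ holomorphic maps. By Step 4, $Z\subset D\cap\Sigma_0$. We show that $Z$ is covered by
countably many manifolds of dimension at most $m-3$.

In view of \eqref{dim}, it suffices to examine $Z$ on a small piece $Y$ of an
$(m-2)$--dimensional real analytic manifold contained in $D\cap\Sigma_0$. Locally $\Sigma$ has
finitely many components, so we can choose a real analytic hypersurface $H\supset Y$ with
$H^\CC\not\subset\Sigma$. Then $\Sigma\cap H^\CC=Y^\CC$ near every point $x_0\in Y$ outside a
proper analytic subset of $Y$. We claim that no such $x_0$ belongs to $Z$.

The characteristic conormals to $Y^\CC$ at $x_0$ are the multiples of $\nu_1\pm i\nu_2$, where
$\nu_1,\nu_2$ is an orthonormal basis of the real normal plane. The corresponding characteristic
hypersurfaces $C_1,C_2$ are transversal, and complex conjugation interchanges them. Choose
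harmonic polynomials $h_1,\dots,h_q$ such that the vector-valued functions
$$
f_j(x):=\big(T^j_x(h_1),\dots,T^j_x(h_q)\big),\qquad j=1,\dots,d,
$$
are linearly independent. Their Cauchy data continue along all paths in $H^\CC\setminus Y^\CC$
near $x_0$. By Remark \ref{RemHol}(c), $f_j=g_1+g_2$, where $g_i$ continues along all paths in
$U\setminus C_i$. We take $U$ invariant under conjugation and such that
$\pi_1(U\setminus(C_1\cup C_2))\simeq\mathbb Z^2$.

Fix a real base point in $U\cap H\setminus Y$. Let $\gamma_1$ be a meridian of $C_1$ that avoids
$\Sigma$, and let $\gamma_2$ be its conjugate, which is a meridian of $C_2$. By Step 4,
$b_j(\overline x)=\overline{b_j(x)}$ near the base point. So $\gamma_2$ also avoids $\Sigma$, and
$\gamma_1$ fixes $b_j$ iff $\gamma_2$ does. Since $\gamma_2$ fixes $g_1$ and $\gamma_1$ fixes
$g_2$, we have
$$
f_j+\gamma_1\gamma_2f_j=\gamma_1f_j+\gamma_2f_j.
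$$
Each of the four terms is one of the linearly independent functions $f_1,\dots,f_d$. Hence one of
$\gamma_1,\gamma_2$ fixes $f_j$, and therefore both do. So every $f_j$ is single-valued. Then
every $b_j$ is single-valued and bounded on $U\setminus(\Sigma\cup C_1\cup C_2)$, and it extends
holomorphically to $U$. This proves the claim.

By transversality, $D\setminus Z$ is connected and simply connected. The germs of the $b_j$ form
a $d$--sheeted covering of it, which must be trivial. We obtain $d$ semiconformal maps on
$D\setminus Z$. At a point $x\in Z$, the cluster set of each of them is a connected subset of the
finite set $M_x$. So they extend continuously to $D$.
\end{proof}

\begin{remark}\label{RemEx}
In (a) and (b) below, $|x|$ is small, $e:=(1,0,\dots,0)\in\RR^n$, and $N$ is continued
holomorphically.

(a) The equation $P_xu=0$ cannot be replaced by analyticity in $x$. Take $m=1$ and
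$$
u(x,y):=N(y-\sqrt x\,e)+N(y+\sqrt x\,e).
$$
This function is real analytic for $y\in S$ and harmonic in $y$. For $x>0$ it has two singular
points. For $x<0$ it is unbounded near the sphere $\{y_1=0,\ |y|^2=-x\}$.

(b) Non-pluripolarity of $A$ cannot be omitted. For $m\geq2$ the function
$\operatorname{Re}N(y-(x_1+ix_2)e)$ is separately harmonic. Its slices have one singular point if
$x_2=0$, and a singular $(n-2)$--sphere otherwise.

(c) Theorem \ref{Thm1}(b) is false for $n=2$, as the function $\log|w^2-z|$ on $\CC\times\CC$
shows.
\end{remark}

\section{Applications -- theorems of Hartogs type}

We begin with the counterpart of Hartogs' theorem on singular graphs.

\begin{corollary}\label{Cor1}
Let $\Gamma$ be the graph of a continuous map $b:D\too\RR^n$ and let $W$ be an open neighborhood
of $\Gamma$. If some $u\in\CS(W\setminus\Gamma)$ has no extension in $\CS(W)$, then $b$ is real
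analytic and $P$--conformal.
\end{corollary}

\begin{proof}
Theorem \ref{Thm1} applies over a small ball about any $x_0\in D$, with a small shell about
$b(x_0)$ and with $d\in\{0,1\}$. If $d=0$, then $u$ extends across this part of $\Gamma$. If
$d=1$, then this part of $\Gamma$ equals $M$, because the two agree on the dense set of parameters
where the slice is singular. The two cases define disjoint open subsets that cover $D$. By
assumption the second one is not empty.
\end{proof}

Next we get the counterpart of the Chirka--Sadullaev theorem for finite singular sets.

\begin{corollary}\label{Cor2}
Let $G_0\subset\RR^n$ be a ball and let $u\in\CS(D\times G_0)$. Assume that for all $a$ in a
non-pluripolar set, $u(a,\cdot)$ extends harmonically to $\RR^n$ minus a finite set. Then $u$
extends to a function in $\CS((D\times\RR^n)\setminus M)$, where $M$ is a closed real analytic set
whose fibers are finite and of bounded cardinality.
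\end{corollary}

\begin{proof}
We may take for $G_0$ the unit ball. Apply Theorem \ref{Thm1} to the Kelvin transform
$|y|^{2-n}u(x,y/|y|^2)$ and transform back.
\end{proof}

If nothing is assumed about the other singularities, the isolated ones still behave in the same
way outside a pluripolar set of parameters.

\begin{corollary}\label{Cor3}
Let $G_0\subset\RR^n$ be a ball, $u\in\CS(D\times G_0)$, and $A\subset D$. For each $a\in A$ let
$u_a$ be a harmonic extension of $u(a,\cdot)$ to a domain $G(a)\supset G_0$. Then there is a
pluripolar set $E\subset A$ with the following property. If $a\in A\setminus E$ and $c$ is a
non-removable isolated singularity of $u_a$, then $u$ continues analytically, along paths in
$\{a\}\times G(a)$, to a neighborhood of $(a,c)$ minus the graph of a $P$--conformal map $b$ with
$b(a)=c$.
\end{corollary}

\begin{proof}
Consider the countably many pairs $(B',G')$ of the following kind. The ball $B'$ has rational
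center and radius; let $S'\subset B'$ be the shell that corresponds to $S\subset B$. The set $G'$
is a connected finite union of such balls, meets $G_0$, and contains $\overline{S'}$. Let
$A(B',G')$ be the set of those $a\in A$ for which $G'\subset G(a)$ and $B'\setminus G(a)$ is a
single non-removable singularity of $u_a$. Let $E$ be the union, over all pairs, of the sets of
points of $A(B',G')$ at which this set is not locally pluriregular. Then $E$ is pluripolar.

Given $a$ and $c$, choose a pair with $a\in A(B',G')$ and $c\in B'$. By Remark \ref{RemHar}(d),
$u$ continues to a neighborhood of $\{a\}\times G'$, in agreement with the given extensions of the
slices over $A(B',G')$. It remains to apply Theorem \ref{Thm1} with $d=1$ over a small ball
about $a$.
\end{proof}

For $m\leq n$ the singular sets of separately harmonic functions can be listed completely.

\begin{theorem}\label{Thm2}
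Let $M$ be as in Theorem \ref{Thm1}.

{\rm(a)} If $m<n$, then $M=D\times K$ for a finite set $K$, whatever the operator $P$.

{\rm(b)} If $m=n$ and $P=\Delta$, then $M$ is a finite union of graphs of maps
$D\too\{|y|\leq1\}$, each of which is constant or the restriction of a M\"obius transformation.
Conversely, every such union occurs.
\end{theorem}

\begin{proof}
(a) Suppose that a $P$--conformal map $b$ has $0<\operatorname{rank}b'(x)<n$. Take unit vectors
$e_1$ in the image of $b'(x)$ and $e_2$ orthogonal to this image. Then $\eta:=e_1+ie_2\in\CN$, and
$\nabla(\eta\cdot b)(x)$ is real and non-zero. So \eqref{conf} contradicts ellipticity. Hence for
$m<n$ all local branches $b_j$ are constant. Then $Q$ does not depend on $x$, and neither does
$M_x$.

(b) For $m=n$, a non-constant semiconformal map is conformal on some open set. By Liouville's
theorem it is a M\"obius transformation there. So on some ball in $D$ we have $b_j=\phi_j$,
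$j=1,\dots,d$, where each $\phi_j$ is constant or M\"obius. By the identity principle,
$Q=\prod_j(\lambda-\eta\cdot\phi_j(x))$ on $D$ minus the poles of the $\phi_j$. The fibers of $M$
are uniformly bounded, so there are no poles in $D$.

Conversely, given the $\phi_j$, put
$$
u(x,y):=\sum_jw_j(x)\,|y-\phi_j(x)|^{2-n},
$$
where $w_j:=1$ if $\phi_j$ is constant and $w_j:=|\det\phi_j'|^{(n-2)/(2n)}$ otherwise. By
Kelvin's theorem $u$ is separately harmonic outside the union of the graphs, and it tends to
$+\infty$ at this union.
\end{proof}

\begin{remark}
For $m>n$ other motions occur. If $b$ is a harmonic morphism, i.e.~harmonic and semiconformal
(\cite{Fug1978}, \cite{Ish1979}), then $|y-b(x)|^{2-n}$ is separately harmonic outside the graph of
$b$. An example is the Hopf map
$$
\CC^2\ni(z_1,z_2)\longmapsto(|z_1|^2-|z_2|^2,\,2z_1\overline z_2)\in\RR^3.
$$
Two questions are not settled here. We do not determine exactly which semiconformal maps occur when
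$m>n$. We also do not obtain an analogue of Theorem \ref{Thm1} for infinite thin fibers $K_a$,
which in the holomorphic case is provided by \cite{ChiSad1988}.
\end{remark}

\end{document}
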